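\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{col}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title{The cosmetic surgery conjecture for graph manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $M$ be an oriented graph manifold whose boundary is an incompressible
torus. We prove that no two Dehn fillings of $M$ are homeomorphic by an
orientation preserving map. More generally, we reduce the cosmetic surgery
conjecture to manifolds in which the JSJ piece at the boundary is hyperbolic.
For Seifert fiber spaces the result is due to Rong and Matignon.

\textbf{Subject class:} 57K30, 57K35
\end{abstract}

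\section{Introduction}

A \emph{knot manifold} is a compact, connected, oriented, irreducible
3-manifold $M$ whose boundary is an incompressible torus. The Dehn filling
$M(r)$ along a slope $r$ inherits an orientation from $M$. Two distinct slopes
$r$ and $r'$ form a \emph{purely cosmetic pair} if there is an orientation
preserving homeomorphism $M(r)\to M(r')$. The cosmetic surgery conjecture says
that no knot manifold has such a pair; see \cite{Go}, \cite[Problem 1.81]{Ki},
and \cite{FPS} for this form of it. It implies that a knot in any closed
oriented 3-manifold is determined by its oriented exterior, provided the
exterior is a knot manifold.

Most work on the conjecture concerns knots in $S^3$. There it begins with the
theorem of Gordon and Luecke \cite{GL}, and Floer homology gives very strong
restrictions \cite{NW,Han,DLM}. Still in $S^3$, Tao used the JSJ decomposition
to treat cable knots and composite knots \cite{Ta1,Ta2}, and Ren reduced the
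problem to hyperbolic knots \cite{Re}.

Less is known for arbitrary knot manifolds. A hyperbolic one has at most
finitely many purely cosmetic pairs \cite{BHW}, and this can be made effective
\cite{FPS}. A Seifert fibered one has none, by work of Rong \cite{Ro} and
Matignon \cite{Ma}. For toroidal manifolds there is a new difficulty: a
homeomorphism $M(r)\to M(r')$ may permute the JSJ pieces, and filling may
destroy some of them. In this paper we deal with this difficulty whenever the
piece at the boundary is Seifert fibered. Recall that a \emph{cable space} is a
Seifert fiber space over an annulus with one cone point.

\begin{thm}\label{Tmain}
Let $M$ be a knot manifold and let $M_0$ be the JSJ piece containing
$\partial M$. Suppose $M_0$ is Seifert fibered and $r,r'$ is a purely cosmetic
pair for $M$. Then $M_0$ is a cable space, $M_0(r)$ and $M_0(r')$ are solid
tori, and their meridians form a purely cosmetic pair for the knot manifold
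$\overline{M-M_0}$.
\end{thm}

\begin{col}\label{Cmain}
\begin{enumerate}
\item The cosmetic surgery conjecture holds for all graph manifolds, that is,
for all knot manifolds whose JSJ pieces are Seifert fibered.
\item If the conjecture holds whenever $M_0$ is hyperbolic, then it holds in
general.
\item Every knot manifold has at most finitely many purely cosmetic pairs.
\end{enumerate}
\end{col}

\noindent{\bf Remark.}
(1). The main tool comes from Li, Qiu and Wang \cite{LQW}. To count boundary
slopes of immersed surfaces, they let each neighbor of $M_0$ choose a slope on
the common torus, and they measure all slopes on $\partial M$ against the
resulting horizontal surface by Hatcher's sign argument \cite{Ha1}. We make
such a choice canonically on every Seifert piece of $M(r)$. This gives an
invariant of $M(r)$ which usually determines $r$. The slopes for which $M_0$
degenerates need a further argument, given in Proposition~\ref{Ptwist}.

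(2). Orientations cannot be ignored. Mathieu \cite{Mat} found infinitely many
pairs of fillings of the trefoil exterior which are homeomorphic by
orientation reversing maps. Part (1) of the corollary shows that three
fillings of a graph manifold are never all homeomorphic.

(3). We do not prove the full conjecture. When $M_0$ is hyperbolic we obtain
only the finiteness in part (3) of the corollary.

\section{Some facts about Dehn filling}\label{Sfacts}

We call a Seifert fiber space \emph{large} if its base orbifold has negative
Euler characteristic. Let $Q$ be the orientable twisted $I$-bundle over the
Klein bottle, with $\pi_1Q=\langle c,h\mid chc^{-1}=h^{-1}\rangle$. It has two
Seifert fibrations. One is over the M\"obius band, with fiber $\alpha=h$. The
other is over a disk with two cone points of order 2, with fiber $\beta=c^2$.
The classes $\alpha,\beta$ form a basis of $H_1(\partial Q)$, and each is the
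boundary slope of an annulus that is horizontal in the other fibration. Apart
from $Q$ and $T^2\times I$, every Seifert fiber space with nonempty
incompressible boundary is large.

We use geometrization and the following standard results.

\begin{enumerate}
\item[(F1)] The JSJ tori are unique up to isotopy. Suppose some incompressible
tori cut an irreducible manifold into pieces that are hyperbolic, large or $Q$.
These are the JSJ tori if and only if none of them has Seifert fibrations with
the same fiber slope on its two sides \cite{Ha2}.

\item[(F2)] A homeomorphism between large Seifert fiber spaces, or between
closed Nil manifolds, is homotopic to a fiber preserving one. A closed Seifert
fiber space with infinite $\pi_1$ which is neither large nor Nil has Euler
number $0$ in every fibration \cite{Sc}.

\item[(F3)] Let $Y$ be a spherical manifold. If $Y$ fibers over $S^2$ with
three exceptional fibers, then $\pi_1Y$ is not cyclic, and all fibrations of
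$Y$ over $S^2$ are isomorphic \cite{Ha2}. If $Y$ has an orientation reversing
homeomorphism, then $Y=L(p,q)$ with $q^2\equiv-1 \pmod p$ \cite{NR}. In that
case $4$ does not divide $|\pi_1Y|$.

\item[(F4)] Filling one boundary torus of a Seifert fiber space along the
fiber gives a connected sum. There is a lens space with $|H_1|=q$ for each cone
point of order $q$. There are two copies of $S^2\times S^1$ for each handle of
the base, and one for each crosscap. For each remaining boundary torus there is
a solid torus whose meridian is the fiber \cite{He}.

\item[(F5)] The simplicial volume $\|\cdot\|$ is additive over JSJ pieces,
subadditive under gluing along tori, and zero on Seifert fiber spaces. It
strictly decreases when a cusp of a hyperbolic manifold $X$ is filled
\cite[\S6.5]{Th}, \cite{So}. (This includes exceptional slopes $r$. For large
$n$ the orbifold filling along $nr$ is hyperbolic, has smaller volume than $X$,
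and maps to $X(r)$ with degree one.)
\end{enumerate}

Next we recall relative Euler numbers; compare \cite{LW}. Let $N$ be an
oriented Seifert fiber space, $T$ a boundary torus with the boundary
orientation, and $f\in H_1(T)$ the fiber. By a \emph{real slope} we mean a line
in $H_1(T;\R)$ that does not contain $f$. Given two real slopes, choose vectors
$s,s'$ on them with $f\cdot s=f\cdot s'=1$, and define the number $[s,s']$ by
$$s'-s=[s,s']\,f.$$
It does not depend on the sign of $f$. It changes sign with the orientation of$T$, and it vanishes only if the slopes are equal.

If $s_1,\dots,s_k$ are rational slopes on the boundary tori of $N$, none of
them the fiber, let $e(N;s_1,\dots,s_k)$ be the Euler number of the filled
manifold. With the appropriate sign convention,
\begin{equation}\label{Eeuler}
e(N;s_1',\dots,s_k')-e(N;s_1,\dots,s_k)=\sum_i\,[s_i,s_i'].
\end{equation}
We extend $e$ to real slopes by this formula. The number $e$ vanishes if the
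$s_i$ are the boundary slopes of an embedded horizontal surface. It is additive
when fibers are matched along a torus and the same slope is used on both sides.
For two horizontal surfaces, \eqref{Eeuler} says that their boundary
intersections cancel. This is the form in which we use Hatcher's sign argument.

Let $Y$ be irreducible, and either closed and aspherical or bounded by
incompressible tori. Let $w(Y)$ be the sum of $-\chi$ over the base orbifolds
of the large JSJ pieces of $Y$. We order the pairs
$$c(Y)=(\|Y\|,w(Y))$$
lexicographically.

Suppose now that $M_0$ is Seifert fibered but $M$ is not. Then $M_0$ is large.
Let $O$ be its base orbifold, $\nu$ its fiber slope, and $R=\overline{M-M_0}$,
which may be empty or disconnected. If $r\ne\nu$ and $d=\Delta(r,\nu)$, then
$M_0(r)$ fibers over an orbifold of Euler characteristic $\chi(O)+1/d$. We say
that $r$ has \emph{type} I, II or III according as this number is negative,
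zero or positive. In type I, $M_0(r)$ is large. In type II, $M_0(r)$ is
$T^2\times I$ or $Q$, and $d\le2$. In type III, $M_0$ is a cable space, $d=1$,
and $M_0(r)$ is a solid torus.

\begin{prop}\label{Ptypes}
Suppose $M_0$ is Seifert fibered and $M$ is not.
\begin{enumerate}
\item If $r$ has type I or II, then $M(r)$ is aspherical and
$c(M(r))=(\|M\|,\,w(M)-1/d)$. In particular $c(M(r))\ge c(R_1)$ for each
component $R_1$ of $R$.
\item If $r=\nu$ or $r$ has type III, and if $M(r)$ is aspherical, then some
component $R_1$ of $R$ is a knot manifold and $M(r)$ is a filling of $R_1$.
\end{enumerate}
\end{prop}

\begin{proof}
In part (1) the JSJ tori of $M$ stay incompressible and $M(r)$ is irreducible,
hence aspherical. The JSJ decomposition of $M(r)$ is obtained by deleting some
of these tori. Deleting a torus joins Seifert pieces along their fibers, and
the Euler characteristics of the bases add. This gives the formula. The
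inequality follows since $\chi(O)+1/d\le0$.

Part (2) is clear in type III. Let $r=\nu$. An aspherical manifold has no lens
space summand and no nonseparating sphere. So by (F4), $O$ is a planar surface,
no two boundary tori of $M_0$ are glued together, and each component $R_i$ of
$R$ has one boundary torus. Thus $M(\nu)$ is the connected sum of the
$R_i(\nu)$. All but one of these summands must be $S^3$.
\end{proof}

\begin{prop}\label{Pdrop}
If $M$ is any knot manifold and $M(r)$ is aspherical, then $c(M(r))<c(M)$.
\end{prop}

\begin{proof}
If $M_0$ is hyperbolic, then $\|M(r)\|<\|M\|$ by (F5). Suppose $M$ is Seifert
fibered. Then $r$ is not the fiber slope by (F4), the base of $M(r)$ has
$\chi\le0$, and $w$ drops by $1/d$. Otherwise Proposition~\ref{Ptypes} applies.
In part (1) we are done. In part (2), induction on the number of JSJ pieces
gives $c(M(r))<c(R_1)\le c(M)$.
\end{proof}

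The next fact is due to Rong \cite{Ro} and Matignon \cite{Ma}. We include a
proof in the form we need.

\begin{prop}\label{Pseifert}
A Seifert fibered knot manifold $M$ has no purely cosmetic pair.
\end{prop}

\begin{proof}
Suppose $r,r'$ is such a pair, and put $Y=M(r)$.

First let $M=Q$. Filling along $c^{2x}h^y$ gives the group $\Z$ if $x=0$, and
$\Z_2*\Z_2$ if $y=0$. Otherwise it gives a group of order $4|xy|$ whose
abelianization has order $4|x|$. So $r$ and $r'$ correspond to $(x,y)$ and
$(x,-y)$, with $xy\ne0$. A reflection of $Q$ exchanges these slopes. Hence $Y$
has an orientation reversing homeomorphism, contrary to (F3).

Now let $M\ne Q$, with base $O$ and fiber $\nu$. By (F4), $M(\nu)$ is not prime
and is not $\R P^3\#\R P^3$. So it is not Seifert fibered, and $r,r'\ne\nu$. By
\eqref{Eeuler} the induced fibrations of $M(r)$ and $M(r')$ have different
Euler numbers. By (F2), $\pi_1Y$ is finite. Therefore $O$ is a disk with two or
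three cone points, or a M\"obius band with one.

Suppose $O$ is a M\"obius band with a cone point of order $a$. Both slopes then
have distance 1 from $\nu$. The fillings fiber over $\R P^2$ with one
exceptional fiber and Euler numbers $y/a$ and $y'/a$, and their groups have
orders $4a|y|$ and $4a|y'|$. So $y'=-y$ and $M(r')=-Y$, contrary to (F3).

Suppose $O$ is a disk. If one filling has three exceptional fibers, then by
(F3) the two fibrations are isomorphic, and the isomorphism preserves
orientation. This is impossible, since the Euler numbers differ.

It remains to treat the case where $O$ has two cone points, of orders
$a\ge b\ge2$ with $(a,b)\ne(2,2)$, and both slopes have distance 1 from $\nu$.
Then $Y$ is a lens space with a vertical Heegaard torus. Let $f$ be the fiber
on this torus, and let $m_1,m_2$ be the two meridians, with $m_1\cdot f=a$ and
$m_2\cdot f=b$. The meridians for $M(r')$ are $m_1$ and $m_2'=m_2+nbf$, for
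some $n\ne0$. Put $P=m_1\cdot m_2$. Comparing orders of $H_1$ gives
$|P+nab|=|P|$, so $P=-nab/2$. Since $Pf=am_2-bm_1$, we get
$$m_2'=tm_1-m_2,\qquad t=2b/a .$$
As $m_1$ is primitive, $t$ is an integer, so $t=1$ or $2$.

Choose a basis with $m_1=(1,0)$ and $m_2=(q,P)$. Then $P$ divides $aq-b$,
because $f$ is integral. The fillings are $L(P,q)$ and $L(P,q-t)$, with the
same orientation convention. So $t\equiv0$ or $q(q-t)\equiv1\pmod P$.

If $t=1$, then $a=2b$ and $P=-nb^2$, so $b$ divides $2q-1$. Since $|P|\ge4$ we
must have $q(q-1)\equiv1$. Then $(2q-1)^2\equiv5\pmod{b^2}$, and $b^2$ divides
5, a contradiction. If $t=2$, then $a=b\ge3$ and $|P|=|n|a^2/2>4$. Here $na$
divides $2(q-1)$, so $P$ divides $2(q-1)^2$. We must have $q(q-2)\equiv1$, that
is $(q-1)^2\equiv2\pmod P$. Then $P$ divides 4, again a contradiction.
\end{proof}

\section{Construct slopes of reference}\label{Sref}

Let $Y$ be a closed oriented irreducible 3-manifold and $N$ a large JSJ piece
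of $Y$. Let $T$ be a boundary torus of $N$ with fiber $f$, and let $N'$ be the
piece on the other side of $T$, possibly $N$ itself. We choose a real slope on
$T$, the \emph{slope of reference}, in three cases.

\vspace{10pt}
\noindent\emph{Case 1}. $N'$ is large. We take the fiber of $N'$. It differs
from $f$ by (F1).

\vspace{10pt}
\noindent\emph{Case 2}. $N'=Q$. Exchanging the ends of the $I$-fibers is an
involution $p$ of $T$, and we take $p(f)$. The only slopes fixed by $p$ are
$\alpha$ and $\beta$, so $p(f)\ne f$ by (F1).

\vspace{10pt}
\noindent\emph{Case 3}. $N'$ is hyperbolic. Its cusp gives $T$ a Euclidean
metric up to scale. We take the line perpendicular to $f$.

\vspace{10pt}
Cases 1 and 2 are those of \cite{LQW}. In Case 3 that paper takes the boundary
slope of an embedded surface. We need a choice that homeomorphisms respect, and
this is why we allow real slopes.

Let $E(Y)$ be the sum, over all large JSJ pieces $N$, of the Euler number of
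$N$ relative to its slopes of reference. By (F1), (F2) and Mostow--Prasad
rigidity, $E(Y)$ is invariant under orientation preserving homeomorphisms.

\begin{prop}\label{PtypeI}
Suppose $M_0$ is Seifert fibered and $M$ is not. If $r\ne r'$ both have type I,
then $E(M(r))\ne E(M(r'))$.
\end{prop}

\begin{proof}
By (F1) the JSJ tori of both fillings are those of $M$. The pieces $M_0(r)$ and
$M_0(r')$ are large and have the same fibers on their boundary as $M_0$. So all
slopes of reference are the same in the two fillings. Only the term for $M_0$
changes, and \eqref{Eeuler} gives $E(M(r'))-E(M(r))=[r,r']\ne0$.
\end{proof}

For slopes of type II the piece $M_0$ may disappear, and the two fillings then
differ only in one gluing map. To compare them we study how a homeomorphism
acts on the boundaries of the pieces.

For a primitive class $f$ on an oriented torus $T$, let
$D_f(s)=s+(f\cdot s)f$ be the Dehn twist. Let $A\in SL(H_1(T))$ satisfy
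$|\tr A|\le2$. We define $x(A)\in\Z$ and $\theta(A)\in\R/2\pi\Z$ as follows. If
$A=\pm D_f^n$, then $x(A)=n$, and $\theta(A)$ is $0$ or $\pi$ according to the
sign. If $|\tr A|<2$, then $x(A)=0$, and $\theta(A)$ is the angle of the
rotation to which $A$ is conjugate in $SL_2(\R)$. Both invariants change sign
when the orientation of $T$ is reversed.

Let $W$ be an oriented manifold whose components have nonempty boundary and are
hyperbolic, large or $Q$. Let $h$ be an orientation preserving homeomorphism of
$W$. For each $h$-orbit $o$ of boundary tori, let $A_o$ be the first return map
of $h$ on $H_1$ of a torus in $o$. We use the boundary orientation.

\begin{lem}\label{Lsum}
We have $|\tr A_o|\le2$ for each $o$, and
$$\sum_o x(A_o)=0,\qquad \sum_o\theta(A_o)\equiv0\pmod\pi .$$
\end{lem}

\begin{proof}
On a hyperbolic component $A_o$ has finite order. On $Q$ it preserves both
fiber slopes, so it is $\pm I$. On a large component it preserves the fiber
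slope $f$, so it is $\pm D_f^n$. This proves the first claim.

Choose $j>0$ so that $h^j$ preserves each boundary torus $T$ and acts on it by
a power $D_f^{n_T}$ of a twist. Then $\sum_Tn_T=j\sum_ox(A_o)$, and $n_T=0$
unless $T$ lies on a large component $N$. For any real slopes $s_T$ on
$\partial N$, (F2) gives $e(N;(h^js_T))=e(N;(s_T))$. Since
$[s_T,h^js_T]=n_T$, \eqref{Eeuler} shows that the $n_T$ on $\partial N$ add up
to zero. This proves the first equation.

Only the union $W_1$ of the hyperbolic components contributes to the second
sum modulo $\pi$. The cusp shapes make $V=H_1(\partial W_1;\R)$ a Hermitian
vector space whose imaginary part is the intersection form, and $h_*$ is
unitary. The kernel $L$ of $V\to H_1(W_1;\R)$ is an $h_*$-invariant Lagrangian.
So $V=L\oplus iL$, and the complex determinant of $h_*$ is real. Computed orbit
by orbit, this determinant is $\pm\exp\big(i\sum\theta(A_o)\big)$, where the
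sum is over the orbits in $\partial W_1$.
\end{proof}

\begin{prop}\label{Ptwist}
Let $Y$ and $Y'$ be closed manifolds obtained from $W$ by gluing its boundary
tori in pairs, so that in both cases these become the JSJ tori. Suppose the
gluings agree except on one pair $T_+,T_-$, where they differ by a nontrivial
power $D$ of a Dehn twist of $T_+$. Then there is no orientation preserving
homeomorphism $Y\to Y'$.
\end{prop}

\begin{proof}
Regard the gluings as orientation reversing involutions $\iota,\iota'$ of
$\partial W$, with $\iota'=\iota D$ on $T_+$. By (F1), a homeomorphism as in
the statement gives an orientation preserving homeomorphism $h$ of $W$ with
$h\iota=\iota'h$ on $H_1(\partial W)$. In particular $h$ permutes the glued
pairs.

Consider an orbit $o$ that contains neither $T_+$ nor $T_-$. On it $\iota$
commutes with $h$. If $\iota(o)\ne o$, the terms of $o$ and $\iota(o)$ in
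Lemma~\ref{Lsum} cancel. If $\iota(o)=o$, then $x(A_o)=-x(A_o)$ and
$\theta(A_o)=-\theta(A_o)$, so $x(A_o)=0$ and $\theta(A_o)\equiv0\pmod\pi$.
Hence the two equations of Lemma~\ref{Lsum} hold for the orbits of $T_+$ and
$T_-$ alone.

Let $k>0$ be least such that $h^k$ preserves the pair $\{T_+,T_-\}$. The
gluings agree on the $k-1$ intermediate pairs, so $h^k\iota=\iota'h^k$ on
$H_1(T_+)$.

\vspace{10pt}
\noindent\emph{Case 1}. $h^k(T_+)=T_+$. There are two orbits. Put $A=h^k$ and
$B=\iota^{-1}h^k\iota$, both acting on $H_1(T_+)$. Then $B=DA$. Since $\iota$
reverses orientation, we have $x(A)=x(B)$ and
$\theta(A)\equiv\theta(B)\pmod\pi$. Choose $B'=\pm B$ with
$\theta(B')=\theta(A)$. Then $B'A^{-1}=\pm D$.

We claim that $\tr(B'A^{-1})>2$ unless $B'=A$. If $A=\epsilon D_f^n$, then
$B'=\epsilon D_g^n$ for some $g$, and
$$\tr(B'A^{-1})=2+n^2(f\cdot g)^2 .$$
If $|\tr A|<2$, choose real coordinates in which $A$ is the rotation by
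$\theta$ and $B'$ is its conjugate by $\operatorname{diag}(\lambda,\lambda^{-1})$.
Then
$$\tr(B'A^{-1})=2+(\lambda-\lambda^{-1})^2\sin^2\theta .$$
The claim follows in both cases. As $\tr(\pm D)=\pm2$, we get $B'=A$. Hence
$D=\pm I$, a contradiction.

\vspace{10pt}
\noindent\emph{Case 2}. $h^k(T_+)=T_-$. There is one orbit, with return map
$A=h^{2k}$ on $H_1(T_+)$. So $x(A)=0$ and $\theta(A)\equiv0\pmod\pi$, which
means $A=\pm I$. The map $u=\iota^{-1}h^k$ of $H_1(T_+)$ has determinant $-1$.
On $T_-$ we have $\iota'=D^{-1}\iota^{-1}$, so $h^k\iota=D^{-1}u$ and
$A=D^{-1}u^2$. Thus $u^2=\pm D$. But $u^2=(\tr u)u+I$ has trace
$(\tr u)^2+2$. This forces $\tr u=0$ and $u^2=I$, again a contradiction.
\end{proof}

\section{Proof of Theorem \ref{Tmain}}

By Proposition~\ref{Pseifert} we may assume that $M$ is not Seifert fibered.
We use the notation of Section~\ref{Sfacts}, and first dispose of the slopes of
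type II.

\begin{lem}\label{LtypeII}
Two slopes of type II do not form a purely cosmetic pair.
\end{lem}

\begin{proof}
Suppose $r,r'$ is such a pair, and put $Y=M(r)$ and $Y'=M(r')$. Both slopes
have the same distance $d\le2$ from $\nu$. So $r'$ is the image of $r$ under a
nontrivial power of $D_\nu$. Twist $M_0$ along a vertical annulus from
$\partial M$ to another boundary torus $T$. This shows that $Y'$ is obtained
from $Y$ by cutting along $T$ and regluing by a nontrivial power $D=D_\nu^n$.

Suppose first that $M_0(r)=T^2\times I$ and its two ends are glued together.
Then $Y$ and $Y'$ are torus bundles with monodromies $A$ and $AD$. Since $M$ is
not Seifert fibered, $\nu\cdot A\nu\ne0$, and so
$$\tr(AD)=\tr A+n\,(\nu\cdot A\nu)\ne\tr A .$$
But homeomorphic torus bundles have monodromies that are conjugate up to
inversion \cite{Ha2}. This is a contradiction.

Otherwise let $W$ be the disjoint union of the JSJ pieces of $M$ other than
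$M_0$, together with $M_0(r)$ if $M_0(r)=Q$. Then $Y$ and $Y'$ are obtained
from $W$ by gluings which differ only along $T$, and there by $D$. Call a pair
of fiber slopes, one from each side of $T$, a \emph{match} if the gluing
identifies them. The fibers do not agree across any other torus, by (F1) for
$M$.

No pair is a match in both $Y$ and $Y'$. Indeed its slope would be fixed by
$D$, hence equal to $\nu$, whereas $\nu$ is not a fiber of any neighbor of
$M_0$.

If neither manifold has a match, Proposition~\ref{Ptwist} gives a
contradiction. If only one has a match, then $Y$ and $Y'$ have different
numbers of JSJ tori. So both have a match. As the matches differ, the piece on
one side of $T$ has two fiber slopes, and it is $Q$.

Suppose the piece on the other side is large. Its fiber is matched with
$\alpha$ in one manifold and with $\beta$ in the other. Then the total numbers
of exceptional fibers in the large JSJ pieces of $Y$ and of $Y'$ differ by two.
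This contradicts (F1) and (F2).

So $W$ consists of two copies $Q_1,Q_2$ of $Q$, with fibers $\alpha_i,\beta_i$.
A match gives a Seifert fibration whose base has Euler characteristic zero. Its
Euler number is $[s_1,s_2]$, computed on $\partial Q_1$, where $s_i$ is the
other fiber slope of $Q_i$. So a manifold with two matches is flat, and a
manifold with exactly one is Nil.

If $Y$ and $Y'$ are flat, then $\alpha_1=\alpha_2$ and $\beta_1=\beta_2$ in one
of them, while $\alpha_1=\beta_2$ and $\beta_1=\alpha_2$ in the other. The
first has $b_1=1$ and the second has $b_1=0$, a contradiction.

Suppose they are Nil. By (F2) they have the same base orbifold and the same
Euler number. The base is a Klein bottle if $\alpha_1=\alpha_2$, is
$S^2(2,2,2,2)$ if $\beta_1=\beta_2$, and is $\R P^2(2,2)$ otherwise. Since the
matches differ, we may assume that $\alpha_1=\beta_2$ in $Y$ and
$\beta_1=\alpha_2$ in $Y'$. Take an oriented basis of $H_1(\partial Q_1)$ with
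$\alpha_1=(1,0)$ and $\beta_1=(0,1)$. Up to sign,
$$\beta_2=(1,0),\ \ \alpha_2=(k,1)\ \text{ in }Y,\qquad
\beta_2=(1,k'),\ \ \alpha_2=(0,1)\ \text{ in }Y',$$
with $k\ne0$. The Euler numbers are $[\beta_1,\alpha_2]=k$ for $Y$ and
$[\alpha_1,\beta_2]=-k'$ for $Y'$. So $k'=-k$. One of $D^{\pm1}$ takes $(1,0)$
to $\epsilon(1,k')$ and $(k,1)$ to $\epsilon(0,1)$, where $\epsilon=\pm1$. Its
trace is $\epsilon(2-kk')=\epsilon(2+k^2)$, which is not 2. This is the final
contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tmain}]
Let $r,r'$ be a purely cosmetic pair. Suppose first that $r$ has type I or II.
Then $M(r)$ is aspherical. If $r'$ were $\nu$ or of type III, then
Propositions~\ref{Ptypes} and~\ref{Pdrop} would give
$$c(M(r'))<c(R_1)\le c(M(r)),$$
which is absurd. So $r'$ also has type I or II. By
Proposition~\ref{Ptypes}(1), $\Delta(r,\nu)=\Delta(r',\nu)$, and hence the two
slopes have the same type. This contradicts Proposition~\ref{PtypeI} or
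Lemma~\ref{LtypeII}.

Thus each of the two slopes is $\nu$ or has type III, and we may assume that
$r$ has type III. So $M_0$ is a cable space, with a cone point of some order
$q\ge2$, and $R$ is a knot manifold. Let $s$ be the meridian of the solid torus
$M_0(r)$. Then $M(r)=R(s)$ and $\Delta(s,\nu)=q$ on $\partial R$.

Suppose $r'=\nu$. By (F4), $M(r')=L\#R(\nu)$, where $L$ is a lens space with
$H_1(L)=\Z_q$. Since $\Delta(s,\nu)=q$, the classes $s$ and $\nu$ generate the
same subgroup of $H_1(\partial R;\Z_q)$. Hence
$H_1(R(s);\Z_q)\cong H_1(R(\nu);\Z_q)$. It follows that $H_1(M(r');\Z_q)$ has
$q$ times as many elements as $H_1(M(r);\Z_q)$, a contradiction.

So $r'$ has type III as well, and $M(r')=R(s')$, where $s'$ is the meridian of
$M_0(r')$. Meridian disks are horizontal, so
$e(M_0;r,s)=e(M_0;r',s')=0$. By \eqref{Eeuler}, $[s,s']=-[r,r']\ne0$. Therefore
$s\ne s'$, and $s,s'$ is a purely cosmetic pair for $R$.
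\end{proof}

\begin{proof}[Proof of Corollary \ref{Cmain}]
Theorem~\ref{Tmain} replaces a knot manifold that has a purely cosmetic pair
and a Seifert fibered $M_0$ by one that has such a pair and one JSJ piece
fewer. Repeating this, we reach a knot manifold whose piece at the boundary is
hyperbolic. This proves (1) and (2).

The map $r\mapsto s$ in the proof above is injective. So it suffices to prove
(3) when $M_0$ is hyperbolic, and here we follow \cite{BHW}. By Thurston's
hyperbolic Dehn filling theorem \cite{Th}, there are $\varepsilon>0$ and a
finite set $F$ of slopes with the following property. For $r\notin F$, the
piece $M_0(r)$ is hyperbolic, and the core $\gamma_r$ of the filling is the
only primitive closed geodesic shorter than $\varepsilon$ in the hyperbolic
pieces of $M(r)$. Moreover the length of $\gamma_r$ tends to $0$ as $r$ leaves
finite sets. So there is a finite set $F'\supset F$ such that, for
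$r\notin F'$, the core $\gamma_r$ is shorter than every closed geodesic in the
hyperbolic pieces of the fillings along slopes in $F$.

Suppose $r\notin F'$ and $M(r)\to M(r')$ is an orientation preserving
homeomorphism. Then $r'\notin F$. By Mostow--Prasad rigidity, together with
Waldhausen's theorem \cite{Wa} when $M_0\ne M$, we may assume that the
homeomorphism restricts to an isometry $M_0(r)\to M_0(r')$. It takes $\gamma_r$
to $\gamma_{r'}$. So it gives an orientation preserving homeomorphism of $M$
taking $r$ to $r'$. Its action on $H_1(\partial M;\R)$ has finite order, since
$M_0$ is hyperbolic, and preserves the line
$\ker\big(H_1(\partial M;\R)\to H_1(M;\R)\big)$. Hence this action is $\pm I$,
and $r=r'$. So both slopes of any purely cosmetic pair lie in $F'$.
\end{proof}

\end{document}
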